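# Semi-random Graph Partitioning: Approximating the Cut That Survives the Adversary

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the semi-random model of Makarychev, Makarychev and Vijayaraghavan, edges across a planted partition are drawn at random with probability $\varepsilon$. An adversary then deletes any of them and adds arbitrary edges inside the parts. Known guarantees refer to the expected number $X$ of random edges, however few of them survive. We give guarantees in terms of the actual cost $b$ of the planted partition.

We find in polynomial time a balanced cut of cost
$$O\Big(b\sqrt{\log\big(2+\tfrac{X}{b\log n}\big)}+n\sqrt{\log n}\Big).$$
The previous bound was $O(X+n\sqrt{\log n}\,(\log\log n)^2)$. For exact Minimum Bisection, Small Set Expansion and Multicut we obtain cost $O(b\log(2+X/b)+n\log n)$. When $\varepsilon n$ is polylogarithmic, the factors multiplying $b$ can all be made constant in quasi-polynomial time. For Balanced Cut this is impossible when $\varepsilon n=(\log n)^{\omega(1)}$, unless NP has randomized subexponential-time algorithms.

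## 1 Introduction

### 1.1 Overview

Semi-random models combine random noise with adversarial choices, so that an algorithm cannot rely on the statistics of one particular distribution. Makarychev, Makarychev and Vijayaraghavan [14] introduced the following model for Balanced Cut.

**Definition 1.1.** (SEMI-RANDOM BALANCED CUT) *Fix a bisection of a set of $n$ vertices. Every pair separated by it becomes an edge independently with probability $\varepsilon$. After seeing the outcome, an adversary deletes any of these edges and adds any edges within the two sides.*

Let $X=\varepsilon n^2/4$ be the expected number of random edges, and let $b$ be the number that survive. The algorithm of [14] finds a cut with $\Omega(n)$ vertices on each side and cost $O(X+n\sqrt{\log n}(\log\log n)^2)$. This bound does not improve when the adversary deletes edges. Once $b\le X/\sqrt{\log n}$, it gives nothing beyond the worst-case bound $O(b\sqrt{\log n})$ of Arora, Rao and Vazirani [3].

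As noted in [14], the model with $\varepsilon=1$ contains every graph, so one cannot hope for cost $O(b)$ throughout. We show that the loss is governed by the thinning factor $X/b$. Up to a nearly linear additive term, this factor replaces the number of vertices in the worst-case ratios of [3, 19].

**Informal Theorem.** *For every $\varepsilon$, a polynomial-time algorithm finds with high probability a cut with $\Omega(n)$ vertices on each side and cost*
$$O\Big(b\sqrt{\log\big(2+\tfrac{X}{b\log n}\big)}+n\sqrt{\log n}\Big).$$
*The algorithm is not given $\varepsilon$ or $b$.*

The formal statement is Theorem 3.5. It has three consequences.

- The cost is $O(X+n\sqrt{\log n})$. So the guarantee of [14] holds for all $\varepsilon\ge\sqrt{\log n}/n$, without the factor $(\log\log n)^2$.
- If $\varepsilon n\le\log^{3/2}n$, the cost is $O(b+n\sqrt{\log n})$, whatever the adversary deletes. The same bound holds for every $\varepsilon$ if $b\ge X/\log n$.
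- If $\varepsilon n\le \mathrm{polylog}\,n$, the cost is $O(b\sqrt{\log\log n}+n\sqrt{\log n})$.

The second result applies to any planted partition and returns strictly feasible solutions (Theorem 3.6 and Corollary 3.7).

**Informal Theorem.** *For semi-random Minimum Bisection, Small Set Expansion with exact size, and Multicut, a polynomial-time algorithm finds a solution of cost $O(b\log(2+X/b)+n\log n)$. If $\varepsilon n\le\mathrm{polylog}\,n$, a quasi-polynomial-time algorithm finds one of cost $O(b+n\log n)$.*

We complement these results with lower bounds (Theorem 6.1).

**Informal Theorem.** *An asymptotic improvement of the factor $\sqrt{\log(2+X/b)}$ for all $\varepsilon$ would improve the worst-case ratio for Balanced Cut. Under standard complexity assumptions, cost $O(b+n\log n)$ is unattainable in quasi-polynomial time if $\varepsilon n=(\log n)^{\omega(1)}$, and the additive terms cannot be reduced to $o(n)$.*

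We do not determine the best additive term between $n$ and $n\sqrt{\log n}$. In particular, we leave open whether cost $O(X)$ is attainable for $1/n\le\varepsilon\ll\sqrt{\log n}/n$.

### 1.2 Prior Research

The planted bisection model is due to Bui, Chaudhuri, Leighton and Sipser [5], and Feige and Kilian [10] added a monotone adversary to it. Both models put random edges inside the parts. The model of [14] removed this requirement.

Cohen-Addad, d'Orsi and Mousavifar [8] achieved cost $O(X)$ in almost linear time for $\varepsilon n\ge\log^2n\,(\log\log n)^2$, and asked what density a constant-factor guarantee requires. The PIE model [15] allows much more general noise and compares the output with the planted cut. There, however, the adversary neither sees the random edges nor deletes them.

For Multicut, the bound in [14] is $O(X+n\log n(\log\log n)^2)$, and we improve both terms. For Small Set Expansion with target size $\rho n$, the algorithm of [14] returns a set of size $\Theta(\rho n)$ and cost $O(X+n\sqrt{\log n\log(1/\rho)}(\log\log n)^2)$. We improve the first term and the size guarantee, but our additive term is larger unless $\rho$ is very small.

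**Comparison of Techniques.** The algorithm of [14] removes long edges and heavy vertices in phases, and charges the removed edges to $X$. We remove no edges. We keep two ideas from [14] and from Kolla, Makarychev and Makarychev [12]: treating heavy vertices separately, and taking a union bound over compressed SDP solutions. Our structural theorem is a sharper form of the geometric expansion theorem of [14], in which every vertex has its own scale.

Räcke [19] showed how to convert bounds on stretch into bounds on cuts, and our descent procedure does this within the class of negative-type metrics. Stretch that depends on the sizes of balls appears in the work of Abraham, Bartal and Neiman [1] on scaling distortion. Our trade-off between time and approximation resembles the worst-case trade-off of Manurangsi and Trevisan [16].

### 1.3 Our Techniques

Given an SDP metric $x$, call the number of vertices within distance $4x_{uv}$ of $u$ or $v$ the *rank* of the pair $uv$. The proof has three steps.

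1. We round $x$ so that an edge of rank $k$ loses a factor of about $\sqrt{\log(n/k)}$ for Balanced Cut, and $\log(n/k)$ for the other problems.
2. We use online gradient descent to find a metric for which only the losses of the $b$ planted edges are paid.
3. We show that, in every SDP metric, only $O(X\sqrt{k/n}+n)$ random edges have rank at most $k$. So apart from $O(n)$ exceptions, $\log(n/k)$ is $O(\log(2+X/b))$ on average over any $b$ random edges.

**Organization.** Section 2 contains definitions. Section 3 states the structural theorem and two rounding lemmas, and derives the algorithms from them. The lemmas are proved in Section 4 and the structural theorem in Section 5. Section 6 gives the lower bounds.

## 2 Preliminaries

Throughout, $n=|V|$ is sufficiently large. The letters $C,c$ denote positive absolute constants, which may differ between statements. The parameter $N$ is an integer with $1\le N\le e^{\sqrt{\ln n}}$. Running times of our algorithms are in expectation over their random bits.

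### 2.1 Partitions and the Semi-random Model

For a partition $\mathcal Q$ of $V$ and a graph $H$ on $V$, let $\mathrm{cost}(\mathcal Q,H)$ be the total weight of the edges joining different parts. For $A\subseteq V$, we write $\mathrm{cost}(A)$ for the cost of $\{A,V\setminus A\}$ in the input graph $G$.

**Definition 2.1.** *Let $\mathcal P$ be a partition of $V$, and let $E_K$ be the set of pairs it separates. Let $E_R$ contain each pair of $E_K$ independently with probability $\varepsilon$. The family $SR(\mathcal P,\varepsilon)$ consists of all graphs $G=(V,E)$ with $E\cap E_K\subseteq E_R$. We put*
$$X=\varepsilon|E_K|,\qquad b=\mathrm{cost}(\mathcal P,G)=|E\cap E_K|.$$

"With high probability" means with probability $1-o(1)$ over $E_R$, uniformly in $\mathcal P$ and $\varepsilon$. For $p\in\{1/2,1\}$ and $y\ge0$, the function $b\ln^p(e+y/b)$ is increasing in $b$ and is at most $b+y$. Its value at $b=0$ is taken to be $0$.

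The following notion is due to Mądry [13].

**Definition 2.2.** *An $N$-tree is a weighted graph $H$ on $V$ with a core $Y\subseteq V$, $|Y|\le N$, such that deleting the edges inside $Y$ leaves a forest with exactly one core vertex in each component. It dominates $G$ if $\mathrm{cost}(\mathcal Q,H)\ge\mathrm{cost}(\mathcal Q,G)$ for every partition $\mathcal Q$.*

### 2.2 SDP Metrics and Ranks

**Definition 2.3.** *Let $\mathcal K$ be the set of metrics $x$ on $V$ that have the form $x_{uv}=\|\varphi(u)-\varphi(v)\|^2$ for some $\varphi:V\to\mathbb R^n$ and satisfy $n^{-3}\le x_{uv}\le1$ for $u\ne v$. Let $\mathcal K_{\rm bal}$ consist of those $x\in\mathcal K$ with $\sum_{\{u,v\}}x_{uv}\ge n^2/4$.*

We view metrics as vectors indexed by unordered pairs. Both sets are convex and are described by semidefinite constraints. We write $B(u,r)=\{v:x_{uv}\le r\}$, and $x(U,W)$ for the distance between two sets.

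The *planted metric* $x^*$ equals $1$ on $E_K$ and $n^{-3}$ on all other pairs. It is a convex combination of the indicator of $E_K$ and the uniform metric, so it lies in $\mathcal K$. If $\mathcal P$ is a bisection, it lies in $\mathcal K_{\rm bal}$. For any weights $0\le a_{uv}\le\ln(en)$,
$$\sum_{uv\in E}a_{uv}x^*_{uv}\le\sum_{uv\in E\cap E_K}a_{uv}+1.\tag{1}$$

**Definition 2.4.** (RANK) *For $x\in\mathcal K$ and $u\neq v$, let*
$$\mathrm{rank}(uv)=|B(u,4x_{uv})\cup B(v,4x_{uv})|.$$
*If $\mathrm{rank}(uv)\ge n/N$, let $\ell(uv)=\omega(uv)=1$. Otherwise let*
$$\ell(uv)=1+\ln\frac{n}{N\,\mathrm{rank}(uv)},\qquad \omega(uv)=\ell(uv)+\ln N=\ln\frac{en}{\mathrm{rank}(uv)}.$$

By the triangle inequality, $|B(w,4x_{uv})|\le\mathrm{rank}(uv)\le|B(w,5x_{uv})|$ for both $w=u$ and $w=v$.

### 2.3 Two Results on Metric Spaces

The first result is Theorem 1 of Chang, Naor and Ren [7], specialized to negative-type metrics and the counting measure. We use only the existence of the random set.

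**Theorem 2.5.** *There are absolute constants $\kappa>1$ and $\beta,p_0>0$ with the following property. For every $x\in\mathcal K$ and $\tau>0$ there is a random nonempty set $Z\subseteq V$ such that, whenever $x_{wy}\ge\tau$,*
$$\Pr\big(w\in Z\text{ and }x(y,Z)\ge\rho_y\big)\ge p_0,\qquad \rho_y=\beta\tau\Big(1+\ln\frac{|B(y,\kappa\beta\tau)|}{|B(y,\beta\tau)|}\Big)^{-1/2}.$$

The second is the standard estimate for the Călinescu–Karloff–Rabani partition; see [9] and [17, Lemma 3.1].

**Theorem 2.6.** *Given a metric $x$ and $\Delta>0$, one can sample in polynomial time a partition into sets of diameter at most $\Delta$ that separates each pair with $x_{uv}\le\Delta/8$ with probability at most*
$$\frac{16x_{uv}}{\Delta}\ln\frac{|B(u,\Delta)|}{|B(u,\Delta/8)|}.$$

## 3 Rank-Sensitive Rounding and Applications

The algorithms use the randomness of the instance only through the next theorem.

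**Theorem 3.1.** (STRUCTURAL THEOREM) *With high probability, the following hold simultaneously for all $x\in\mathcal K$ and all $N$. For every $F\subseteq E_R$ and $p\in\{1/2,1\}$,*
$$\sum_{uv\in F}\ell(uv)^p\le C\Big(|F|\ln^p\Big(e+\frac{X}{N|F|}\Big)+n\ln^pn\Big).\tag{2}$$
*Moreover,*
$$|\{uv\in E_R:\mathrm{rank}(uv)<n/N\}|\le C\big(X/N+n\ln(eN)\big).\tag{3}$$

The two rounding lemmas hold for every graph $G=(V,E)$. Call a vertex $u$ *light* if $|B(u,1/100)|<n/N$, and *heavy* otherwise.

**Lemma 3.2.** *Given $x\in\mathcal K_{\rm bal}$ with at least $n/100$ light vertices, one can find in polynomial time a cut with at least $cn$ vertices on each side and cost at most $C\sum_{uv\in E}\sqrt{\ell(uv)}\,x_{uv}$.*

**Lemma 3.3.** *Given $x\in\mathcal K$, one can find in polynomial time an $N$-tree that dominates $G$ and whose weights $w_{uv}\in[0,n^2]$ satisfy*
$$\langle w,x\rangle\le C_0\sum_{uv\in E}\omega(uv)x_{uv},$$
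*where $C_0$ is an absolute constant.*

The coefficients $\ell$ and $\omega$ depend on $x$, so we cannot minimize these bounds by solving one SDP. We use online gradient descent [22] instead.

**Lemma 3.4.** (DESCENT) *Let $\mathcal K'$ be $\mathcal K$ or $\mathcal K_{\rm bal}$. Suppose that a procedure, possibly randomized, maps each $x\in\mathcal K'$ to a vector $h$ with $\|h\|_2\le L$, where $L=\mathrm{poly}(n)$ is an integer. With polynomially many calls to it and polynomial extra time, one can compute metrics $x^{(t)}\in\mathcal K'$ and their vectors $h^{(t)}$ such that, for every $z\in\mathcal K'$, some $t$ satisfies*
$$\langle h^{(t)},x^{(t)}\rangle\le\langle h^{(t)},z\rangle+1.\tag{4}$$

*Proof.* Start anywhere in $\mathcal K'$. Let $x^{(t+1)}$ be the Euclidean projection of $x^{(t)}-h^{(t)}/L^2$ onto $\mathcal K'$. If (4) fails at step $t$, then
$$\|x^{(t+1)}-z\|^2\le\|x^{(t)}-z\|^2-\frac2{L^2}\langle h^{(t)},x^{(t)}-z\rangle+\frac1{L^2}<\|x^{(t)}-z\|^2-\frac1{L^2}.$$
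The initial squared distance is less than $n^2/2$. So (4) holds within $n^2L^2$ steps, even if inexact projections halve the progress. The set $\mathcal K'$ contains a ball of inverse-polynomial radius around the metric with all distances $3/4$. Hence the ellipsoid method finds feasible points sufficiently close to the projections. □

### 3.1 Balanced Cut

**Theorem 3.5.** *There is an algorithm with running time $2^N\mathrm{poly}(n)$ such that, for every bisection $\mathcal P$ and every $\varepsilon$, the following holds with high probability. Given $N$ and any $G\in SR(\mathcal P,\varepsilon)$, it returns a cut with at least $cn$ vertices on each side and cost at most*
$$C\Big(b\sqrt{\ln\big(e+\tfrac{X}{Nb}\big)}+n\sqrt{\ln n}\Big).$$

Taking $N=\lceil\ln n\rceil$ gives the first informal theorem. The cost is then $O(b+X/\ln n+n\sqrt{\ln n})$. By the Chernoff bound, $b\le|E_R|\le2X+n$ with high probability.

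We first assign a vector $h$ to each $x\in\mathcal K_{\rm bal}$.

**Case I: at least $n/100$ vertices are light.** Let $h_{uv}=\sqrt{\ell(uv)}$ for $uv\in E$, and $h_{uv}=0$ otherwise.

**Case II: fewer than $n/100$ vertices are light.** Choose a maximal set $Y$ of heavy vertices whose balls of radius $1/100$ are disjoint. Then $|Y|\le N$, and every heavy vertex is within distance $2/100$ of $Y$. Let $\pi(u)$ be a vertex of $Y$ nearest to $u$. Since all distances are at most $1$, we have $\sum_ux_{u\pi(u)}\le0.03n$. Define $h$ by $\langle h,z\rangle=-\sum_uz_{u\pi(u)}$, where $z_{uu}=0$.

---

**Balanced Cut Algorithm**

**Input:** a graph $G$ and a parameter $N$.
**Output:** a balanced cut.

- Apply Lemma 3.4 to $\mathcal K_{\rm bal}$ with these vectors $h$.
- For each iterate in Case I, compute the cut of Lemma 3.2.
- For each iterate in Case II, each $Y'\subseteq Y$ and each $q\in\{1,\dots,n^2\}$, find a set $A$ minimizing
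$$\mathrm{cost}(A)+\frac{20q}{n}\,|A\,\triangle\,\pi^{-1}(Y')|.\tag{5}$$
- **return** the cheapest cut found that has at least $cn$ vertices on each side, where $c\le1/3$ is the constant of Lemma 3.2.

---

**Analysis.** Minimizing (5) is a minimum $s$–$t$ cut problem, as in cut-improvement algorithms [2]. This gives the running time. Let $\mathcal P=\{S,V\setminus S\}$, and consider an iterate $x$ that satisfies (4) for $z=x^*$.

In Case I, inequalities (4) and (1) give
$$\sum_{uv\in E}\sqrt{\ell(uv)}\,x_{uv}\le\sum_{uv\in E\cap E_K}\sqrt{\ell(uv)}+2.$$
Here $\ell$ is computed from $x$ on both sides. The theorem follows from Lemma 3.2 and from (2) with $F=E\cap E_K$ and $p=1/2$.

In Case II, (4) gives $\sum_ux^*_{u\pi(u)}\le0.03n+1\le n/20$. So $\mathcal P$ separates $u$ from $\pi(u)$ for at most $n/20$ vertices $u$. Take $Y'=Y\cap S$ and $q=\max(b,1)$. Then $|S\triangle\pi^{-1}(Y')|\le n/20$, and the value of (5) at $S$ is at most $2q$. The minimizer $A$ therefore satisfies $\mathrm{cost}(A)\le2q$ and $|A\triangle\pi^{-1}(Y')|\le n/10$. Thus $|A\triangle S|\le3n/20$, and both sides of the cut have more than $n/3$ vertices. □

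### 3.2 Minimum Bisection, Small Set Expansion and Multicut

The next theorem does not depend on the problem being solved.

**Theorem 3.6.** *There is a polynomial-time algorithm that, given $G$ and $N$, outputs a list of $N$-trees that dominate $G$. For every partition $\mathcal P$ and every $\varepsilon$, the following holds with high probability. For every $G\in SR(\mathcal P,\varepsilon)$, some $H$ in the list has $\mathrm{cost}(\mathcal P,H)\le C\Lambda$, where*
$$\Lambda=b\ln\Big(e+\frac{X}{Nb}\Big)+\frac{X\ln N}{N}+n\ln n.$$

*Proof.* For $x\in\mathcal K$, compute the $N$-tree $H$ of Lemma 3.3, with weights $w$. Put $h=C_0\,\omega\mathbf 1_E-w$, so that $\langle h,x\rangle\ge0$. Apply Lemma 3.4 and output the $N$-trees of all iterates.

By (4), some iterate has $\langle h,x^*\rangle\ge-1$. For this iterate, (1) gives
$$\mathrm{cost}(\mathcal P,H)\le\langle w,x^*\rangle\le C_0\sum_{uv\in E\cap E_K}\omega(uv)+C_0+1.$$
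Recall that $\omega$ exceeds $\ell$ by $\ln N$ on pairs of rank less than $n/N$, and equals $\ell$ elsewhere. Now apply (2) with $p=1$, inequality (3), and $\ln^2N\le\ln n$. □

**Corollary 3.7.** *With high probability, the following hold for every $G\in SR(\mathcal P,\varepsilon)$.*

*I. If $\mathcal P=\{S,V\setminus S\}$ and $|S|$ is given, one can find in time $2^N\mathrm{poly}(n)$ a set of size exactly $|S|$ and cost $O(\Lambda)$.*

*II. Given terminal pairs that are all separated by $\mathcal P$, one can find in time $N^N\mathrm{poly}(n)$ a partition of cost $O(\Lambda)$ that separates them.*

*Proof.* We solve the problem on each $H$ in the list and keep the solution that is cheapest in $G$. By domination, it suffices to find a solution whose cost in $H$ is $O(\mathrm{cost}(\mathcal P,H))$.

For part I, enumerate the sides of the core vertices. For each choice, dynamic programming over the forest finds the cheapest set of size $|S|$. The state of a subtree is the side of its root and the number of selected vertices.

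For part II, enumerate the partitions of the core that put no terminal pair in one class. For each, cut the core edges between classes and contract each class. This leaves a forest, on which Multicut has a 2-approximation [11]. When the enumerated partition is the one induced by $\mathcal P$, the total cost is at most $2\,\mathrm{cost}(\mathcal P,H)$. □

With $N=1$ we have $\Lambda=b\ln(e+X/b)+n\ln n$. With $N\ge\varepsilon n$ we have $X/N\le n$, and so $\Lambda=O(b+n\ln n)$. These two choices give the second informal theorem.

## 4 Rounding Procedures

### 4.1 Rounding to a Balanced Cut

*Proof of Lemma 3.2.* For every vertex $y$, the triangle inequality gives $n^2/4\le n\sum_wx_{wy}$. Since distances are at most $1$, at least $n/8$ vertices $w$ have $x_{wy}\ge1/8$.

Apply Theorem 2.5 with $\tau=\min\{1/8,\,1/(100\kappa\beta)\}$. Let $W$ be the set of light vertices $y$ with $x(y,Z)\ge\rho_y$. Then $\mathbb E\,|W||Z|\ge p_0n^2/800$. Define
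$$f(u)=\max\big(\{0\}\cup\{1-2x_{uy}/\rho_y:\ y\in W\}\big).$$
This function takes values in $[0,1]$. It equals $1$ on $W$ and $0$ on $Z$. We claim that
$$|f(u)-f(v)|\le\frac{10}{\beta\tau}\sqrt{\ell(uv)}\,x_{uv}\qquad\text{for all }u\ne v.\tag{6}$$

If $x_{uv}>\beta\tau/10$, this is trivial. Otherwise, suppose that $f(u)>f(v)$, and let $y\in W$ attain the maximum in $f(u)$. Then $f(u)-f(v)\le2x_{uv}/\rho_y$. Also $x_{uy}<\rho_y/2\le\beta\tau/2$, so $B(u,5x_{uv})\subseteq B(y,\beta\tau)$. Hence $|B(y,\beta\tau)|\ge\mathrm{rank}(uv)$. Since $y$ is light, $|B(y,\kappa\beta\tau)|<n/N$. Therefore $\rho_y\ge\beta\tau/\sqrt{\ell(uv)}$, which proves (6).

Regard $\psi(u)=(\cos f(u),\sin f(u))$ as a unit vector in the Hilbert space of $\mathbb R^2$-valued random variables. By (6) and the bound on $\mathbb E\,|W||Z|$,
$$\|\psi(u)-\psi(v)\|^2\le C\ell(uv)x_{uv}^2\ \text{ for all }u\neq v,\qquad \sum_{\{u,v\}}\|\psi(u)-\psi(v)\|^2\ge cn^2.$$
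These are linear conditions on a Gram matrix. So semidefinite programming finds unit vectors that satisfy them, with slightly worse constants.

Cut these vectors with a random hyperplane, and let $A$ be one side. Unit vectors at distance $d$ are separated with probability between $d^2/(2\pi)$ and $d/2$. Thus, for an absolute constant $c_1>0$,
$$\mathbb E\,\mathrm{cost}(A)\le C\sum_{uv\in E}\sqrt{\ell(uv)}\,x_{uv},\qquad\mathbb E\,|A||V\setminus A|\ge c_1n^2.$$
Since $|A||V\setminus A|\le n^2/4$, this product is at least $c_1n^2/2$ with probability at least $2c_1$. The cost exceeds $1/c_1$ times the displayed bound with probability at most $c_1$. We repeat until the cut is both balanced and cheap. □

### 4.2 Rounding to an $N$-tree

*Proof of Lemma 3.3.* We build the hierarchy of Fakcharoenphol, Rao and Talwar [9], and replace its upper part by a density net in the sense of [6].

**The core.** Let $s_u$ be the smallest radius with $|B(u,s_u)|\ge n/N$. Scan the vertices in increasing order of $s_u$. Add $u$ to $Y$ if $B(u,s_u)$ is disjoint from the balls of the vertices already added. Then $|Y|\le N$, and $x(u,Y)\le2s_u$ for all $u$.

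**The hierarchy.** Let $\Delta_i=2^{-i}$, and let $I$ be the first index with $\Delta_I<n^{-3}$. Level $0$ has the single cluster $V$. For $1\le i\le I$, level $i$ is the common refinement of level $i-1$ and a partition sampled by Theorem 2.6 with $\Delta=\Delta_i$. Clusters at level $i$ have diameter at most $\Delta_i$, so those at level $I$ are singletons.

Call a level-$i$ cluster $U$ *anchored* if $x(U,Y)\le\Delta_i$. Every cluster that meets $Y$ is anchored, and so is the parent of an anchored cluster. A level-$I$ cluster $\{u\}$ is anchored exactly when $u\in Y$.

Fix an order of $V$. The *leader* of an anchored cluster is a vertex of $Y$ nearest to it. The leader of any other cluster is its first vertex. Join the leader of each non-anchored cluster to the leader of its parent, unless they coincide. Every vertex outside $Y$ gets exactly one such outgoing edge, which leads to $Y$ or to an earlier vertex. So these edges form a forest rooted at $Y$. The graph $H$ consists of this forest and all pairs inside $Y$.

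**Routes.** Let $a_u$ be the largest level at which the cluster of $u$ is anchored. The leaders of the clusters of $u$ at levels $I,I-1,\dots,a_u$ form a walk from $u$ to its root. The level-$j$ leader is within distance $2\Delta_j$ of $u$. So for $i\ge a_u$, the walk up to level $i$ has $x$-length at most
$$\sum_{j\ge i}(2\Delta_j+2\Delta_{j+1})=6\Delta_i.$$
If $u\notin Y$, its cluster at level $a_u+1$ is not anchored, so $\Delta_{a_u}<2x(u,Y)\le4s_u$. If $u\in Y$, the walk is trivial. In both cases the whole walk has length at most $24s_u$.

For $uv\in E$, let $i$ be the largest level at which $u$ and $v$ share a cluster. If this cluster is not anchored, route $uv$ along the two walks up to level $i$, where they meet. Otherwise $a_u,a_v\ge i$. We then route $uv$ along the two whole walks and, if the roots differ, the core edge between them. The length of this core edge is at most $x_{uv}$ plus the lengths of the two walks. In either case the route has length at most
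$$x_{uv}+\min\{24\Delta_i,\ 48(s_u+s_v)\}.\tag{7}$$

Let the weight of an edge of $H$ be the number of times the routes traverse it. This is at most $2|E|\le n^2$. A partition that separates $u$ from $v$ cuts an edge on their route, so $H$ dominates $G$. The total length of the routes is $\langle w,x\rangle$.

**Expected length.** If $\mathrm{rank}(uv)\ge n/N$, then $s_u,s_v\le5x_{uv}$, and (7) is $O(x_{uv})$. For the other edges we use
$$\mathbb E\,\Delta_i\le\sum_{j=1}^I2\Delta_j\Pr(\text{the }j\text{-th sampled partition separates }u\text{ and }v).$$
The terms with $\Delta_j<40x_{uv}$ sum to $O(x_{uv})$. By Theorem 2.6, the remaining terms sum to at most
$$32x_{uv}\sum_{j\ge1:\ \Delta_j\ge40x_{uv}}\ln\frac{|B(u,\Delta_j)|}{|B(u,\Delta_{j+3})|}\le96x_{uv}\ln\frac n{|B(u,5x_{uv})|}\le96\,\omega(uv)x_{uv}.$$
Hence $\mathbb E\langle w,x\rangle\le C\sum_{uv\in E}\omega(uv)x_{uv}$. We resample until the bound of the lemma holds with $C_0=2C$. □

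## 5 Structural Theorem

Theorem 3.1 follows from a tail bound on ranks.

**Lemma 5.1.** *With high probability, for all $x\in\mathcal K$, all integers $1\le k<n$ and all $\lambda\in\{1/2,1,3/2,\dots,n/2\}$,*
$$|\{uv\in E_R:\mathrm{rank}(uv)\le k\}|\le C\Big(e^{\lambda}\,\frac kn\,X+\frac n\lambda\ln\frac{en}k\Big).$$

*Proof.* Fix $k$ and $\lambda$. Let $m=\lceil C_1\ln(en/k)\rceil$ for a large constant $C_1$. A *labeling* gives each vertex two strings in $\{\pm1\}^m$. It *accepts* a pair $uv$ if some string of $u$ and some string of $v$ have inner product at least $0.35m$. Let $Q$ denote the set of accepted pairs in $E_K$.

Let $S$ be the complement of a largest part of $\mathcal P$. Every pair in $E_K$ has an endpoint in $S$. Every vertex is separated from at least $|S|$ others, so $X\ge\varepsilon n|S|/2$. Call a labeling *small* if $|Q|\le8k|S|$. A small labeling has $\varepsilon|Q|\le16kX/n$.

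**Step 1: small labelings accept few random edges.** For a fixed labeling, $\mathbb E\,e^{\lambda|Q\cap E_R|}\le\exp(e^\lambda\varepsilon|Q|)$. So a fixed small labeling satisfies
$$\lambda|Q\cap E_R|\le16e^\lambda kX/n+3mn\tag{8}$$
with probability at least $1-e^{-3mn}$. There are $4^{mn}$ labelings. Hence, with probability at least $1-n^2e^{-n}$, inequality (8) holds for all $k$, all $\lambda$ and all small labelings.

**Step 2: every metric yields a small labeling.** Fix $E_R$, and fix $x\in\mathcal K$ with $x_{uv}=\|\varphi(u)-\varphi(v)\|^2$. We construct a small labeling that accepts at least half of the edges of $E_R$ of rank at most $k$. Together with (8), this proves the lemma.

Let $r_u>0$ be the smallest radius with $|B(u,r_u)|>k$, and let $i_u=\lfloor\log_2r_u\rfloor$. At most $k$ vertices $v$ have $x_{uv}<r_u$. By the triangle inequality, $|r_u-r_v|\le x_{uv}$.

For each integer $i$ we define random strings $\sigma_i(u)\in\{\pm1\}^m$, using binary random Fourier features as in [21]. Independently for each $i$ and each coordinate $j$, draw a standard Gaussian vector $g$ and a uniform $\theta\in[0,2\pi)$. Given these, draw the signs $\sigma_i(u)_j$ independently over $u$, with means $\cos(2^{-i/2}\langle g,\varphi(u)\rangle+\theta)$. For $u\ne v$, averaging over $\theta$ and then over $g$ gives
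$$\mathbb E\,\sigma_i(u)_j\,\sigma_{i'}(v)_j=\begin{cases}\frac12\exp(-x_{uv}/2^{i+1}),&i=i';\\ 0,&i\ne i'.\end{cases}$$
If $C_1$ is large enough, Hoeffding's inequality shows that each inner product $\langle\sigma_i(u),\sigma_{i'}(v)\rangle$ deviates from its mean by more than $0.03m$ with probability at most $k/(8n)$.

Label $u$ with $\sigma_{i_u}(u)$ and $\sigma_{i_u-1}(u)$. Consider two kinds of pairs.

- Suppose that $\mathrm{rank}(uv)\le k$. Then $4x_{uv}<\min(r_u,r_v)$, so $|i_u-i_v|\le1$. Both vertices therefore carry a string of index $i=\min(i_u,i_v)$, and $x_{uv}<2^{i-1}$. The mean inner product of these strings exceeds $\frac12e^{-1/4}m>0.38m$. So the pair is rejected with probability at most $1/8$.
- Suppose that $x_{uv}\ge r_u$. Then $x_{uv}\ge2^i$ for both indices $i$ used by $u$. Each of the four mean inner products is at most $\frac12e^{-1/2}m<0.32m$. So the pair is accepted with probability at most $k/(2n)$.

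By the first item and Markov's inequality, more than half of the edges of $E_R$ of rank at most $k$ are rejected with probability at most $1/4$. Summing the second item over $u\in S$ gives $\mathbb E|Q|\le|S|(k+k/2)$. So the labeling fails to be small with probability at most $1/4$. Some outcome avoids both events. □

*Proof of Theorem 3.1.* For an integer $j\ge1$, let $n_j$ be the number of edges of $E_R$ with $\ell(uv)>j$. These are the edges of rank less than $s=e^{1-j}n/N$.

If $s\le1$, then $n_j=0$. This covers all $j\ge1+\ln n$. Otherwise, apply Lemma 5.1 with $k=\lceil s\rceil-1\in[s/2,s)$ and $\lambda=j/2$. Since $\ln(en/k)\le2j+\ln N$, we get
$$n_j\le C\Big(e^{-j/2}\frac XN+n+\frac{n\ln N}j\Big).\tag{9}$$
The case $j=1$ is (3).

For (2), we may assume that $F\neq\varnothing$. Since $\ell^p\le1+\sum_{1\le j<\ell}j^{p-1}$,
$$\sum_{uv\in F}\ell(uv)^p\le|F|+\sum_{1\le j<1+\ln n}j^{p-1}\min(|F|,n_j).$$
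Let $J=\lceil2\ln(e+X/(N|F|))\rceil$. The terms with $j\le J$ contribute $O(|F|J^p)$. For $j>J$ we use (9). Its first term contributes $O(e^{-J/2}X/N)=O(|F|)$, and its second contributes $O(n\ln^pn)$. Its third contributes $O(n\ln N)$ if $p=1/2$, and $O(n\ln N\ln\ln n)$ if $p=1$. Both are $O(n\ln^pn)$, because $\ln N\le\sqrt{\ln n}$. □

## 6 Lower Bounds

Fix an efficiently computable density $\varepsilon=\varepsilon(n)$. We say that an algorithm *achieves cost $g(b,n)$* if there is a constant $c>0$ such that, for every planted bisection, the following holds with high probability. On every $G\in SR(\mathcal P,\varepsilon)$, it returns with probability at least $9/10$ a cut with at least $cn$ vertices on each side and cost at most $g(b,n)$.

**Theorem 6.1.** *I. Suppose that $\varepsilon n\ge n^\gamma$ for a constant $\gamma>0$. If a polynomial-time algorithm achieves cost $o(\sqrt{\log n})\cdot(b+n\ln n)$, then Balanced Cut has a randomized polynomial-time bi-criteria $o(\sqrt{\log m})$-approximation on all $m$-vertex graphs.*

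*II. Suppose that $\varepsilon n=(\log n)^{\omega(1)}$. If a quasi-polynomial-time algorithm achieves cost $O(b+n\ln n)$, then $\mathrm{NP}\subseteq\bigcap_{\gamma>0}\mathrm{BPTIME}(2^{n^\gamma})$.*

*III. Assume the Small Set Expansion Hypothesis and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For $\varepsilon=1/n$, no polynomial-time algorithm achieves cost $O(b\ln(e+X/b))+o(n)$.*

We use two hardness results. The first is Proposition 6 of Bonnet [4], together with the proof of his Corollary 2, and builds on [18]. Both papers are recent preprints, and only part II depends on them. The second is Theorem 3.5 of Raghavendra, Steurer and Tulsiani [20, arXiv version] with $q=2$.

- **(H1)** For all constants $c,R>0$, given a graph and an integer $B\ge1$, it is NP-hard to distinguish the case that some bisection has at most $B$ edges from the case that every cut with at least a $c$ fraction of the vertices on each side has more than $RB$ edges.
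- **(H2)** Assume the Small Set Expansion Hypothesis. For every $c>0$ there is $c'>0$ such that the following is NP-hard for all small $\gamma>0$. Given a graph of total edge weight $1$, distinguish the case that some set of normalized volume $1/2$ has cut weight at most $2\gamma$ from the case that every set of volume in $[c,1-c]$ has cut weight at least $c'\sqrt\gamma$.

**Lemma 6.2.** *Suppose that an algorithm achieves cost $R(b+n\ln n)$, where $R\ge1$, with balance constant $c$. Let $J$ be a graph on a sufficiently large number $m$ of vertices that has a bisection with at most $B$ edges, $B\ge1$. Let $n$ be a multiple of $m$ with $m^2\ln n\le\varepsilon n$. With one call to the algorithm on $n$ vertices and $\mathrm{poly}(n)$ extra time, one can find with probability at least $2/3$ a cut of $J$ with at least $cm/2$ vertices on each side and $O(RB)$ edges.*

*Proof.* Replace each vertex $i$ of $J$ by a block $V_i$ of $n/m$ vertices. For each edge $ij$ of $J$, include each pair between $V_i$ and $V_j$ independently with probability $\varepsilon$. The adversary can produce this distribution when the planted bisection is the blow-up of the bisection of $J$. Let $M=\varepsilon(n/m)^2\ge n\ln n$. With high probability $b\le2MB$. So with probability at least $9/10-o(1)$, the algorithm returns a balanced set $A$ of cost at most $3RMB$.

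For a fixed set $A$, let $a_i=|A\cap V_i|/|V_i|$. The expected cost of $A$ is
$$\mu(A)=M\sum_{ij\in E(J)}\big(a_i(1-a_j)+a_j(1-a_i)\big).$$
If $\mu(A)\ge8n$, the cost is below $\mu(A)/2$ with probability at most $e^{-n}$. By a union bound, with high probability all $2^n$ sets satisfy $\mu(A)\le2\,\mathrm{cost}(A)+8n$. So the returned set has $\mu(A)=O(RMB)$.

Now select each vertex $i$ of $J$ independently with probability $a_i$. The expected number of cut edges is $\mu(A)/M=O(RB)$. The number of selected vertices has mean in $[cm,(1-c)m]$ and variance at most $m$. Markov's and Chebyshev's inequalities finish the proof. □

*Proof of Theorem 6.1.* For part I, apply Lemma 6.2 with $n=m^{\lceil3/\gamma\rceil}$. Bisections of cost $0$ can be found directly from the sizes of the components.

For part II, fix $\gamma>0$ and take $n=m\lceil e^{m^\gamma}\rceil$. For large $m$ we have $m^2\ln n\le(\ln n)^{1+2/\gamma}\le\varepsilon n$. Lemma 6.2 then solves the problem in (H1), for suitable constants independent of $\gamma$, in randomized time $\exp(m^{O(\gamma)})$. Since $\gamma$ is arbitrary, the claim follows.

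For part III, let $c$ be the balance constant of the algorithm. Take an instance of (H2), for the constant $c/2$, with $m$ vertices and weights $w_{ij}$. Let $M=m^3$. For each edge $ij$, create $\lceil Mw_{ij}\rceil$ disjoint edges on new vertices, each with one end in a block $V_i$ and the other in $V_j$. Turn every block into a clique, and add $2m^2$ isolated vertices. The resulting graph $G$ has $n=(2+o(1))M$ vertices. A set of volume $\nu$ corresponds to a union of blocks with $(\nu+o(1))n$ vertices.

In the first case of (H2), the isolated vertices let us complete the good cut to a bisection of $G$. Its edges form a matching of size at most $2\gamma n$. For $\varepsilon=1/n$, the set $E_R$ contains $\Omega(n)$ isolated edges with high probability. So for small $\gamma$, the family $SR(\mathcal P,\varepsilon)$ contains a copy of $G$. If $\mathcal P$ is uniformly random and the adversary picks a uniformly random copy, then by symmetry the result is a uniformly random relabeling of $G$. On such a relabeling, the algorithm therefore finds a balanced cut of cost $O(\gamma\ln(1/\gamma)n)$ with probability at least $9/10-o(1)$.

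In the second case, consider a cut of $G$ with at least $cn$ vertices on each side and cost at most $n$. Let $t_i$ be the size of the smaller piece of $V_i$, and move that piece to the other side. This removes at least $t_i^2$ clique edges from the cut and adds at most $t_i$ edges, so the cost does not increase. In total, $\sum_it_i\le\sqrt{m\sum_it_i^2}\le\sqrt{mn}=o(n)$ vertices move. The blocks on each side now have volume at least $c/2$, so the cost is at least $c'\sqrt\gamma M=\Omega(\sqrt\gamma\,n)$.

For small $\gamma$, the algorithm thus distinguishes the two cases of (H2). □
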